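\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bfm{{\mathbf m}}
\def\bftet{{\boldsymbol \theta}}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Subconvex $L^p$-sets and Weyl's inequality]{Subconvex $L^p$-sets and Weyl's inequality:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wooley has shown that Weyl sums restricted to a weakly subconvex $L^p$-set satisfy an analogue of Weyl's inequality. We give a simpler proof, in which the set is removed at the outset and the methods of Weyl and Vinogradov are then applied to the same differenced sum. The argument also sharpens the result. In each degree $k\ge 3$, the exponent $1/(k(k-1))$ is retained for $1\le p\le 4/3$, in place of the range $1\le p\le 1+1/(k^2-k-1)$.
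\end{abstract}

\maketitle

\section{Introduction}
Restricting the variable of a Weyl sum to a subset of the integers usually weakens the estimates that one can prove. Wooley \cite{Woo2026} identified a large class of subsets for which the loss is small, or absent altogether. Our purpose is to give a short proof of his principal result, and we begin by describing the sets concerned. Given $\mathscr A\subseteq \mathbb N$, let $\mathscr A(N)$ denote $\mathscr A\cap [1,N]$, and let $A(N)$ be its cardinality. We put $e(z)=e^{2\pi {\rm i}z}$.

\begin{definition}\label{definition1.1}
Let $1\le p<2$. A non-empty set $\mathscr A\subseteq \mathbb N$ is called a {\it weakly subconvex $L^p$-set} when, for every $\varepsilon>0$ and all large $N$,
\begin{equation}\label{1.1}
\int_0^1\Bigl| \sum_{n\in \mathscr A(N)}e(n\beta)\Bigr|^p\d\beta \ll N^{\varepsilon-1}A(N)^p.
\end{equation}
\end{definition}

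The sum in \eqref{1.1} is at most $A(N)$ in modulus, so this property persists when $p$ is increased. The set $\mathbb N$ is an example with $p=1$, and by work of Keil \cite[Theorem 1.2]{Kei2013}, the $l$-free numbers are an example with $p=1+1/l$.

Now let $k\ge 2$, and consider a real polynomial
\[
\psi(x)=\alpha_kx^k+\ldots +\alpha_1x+\alpha_0.
\]
Throughout, $a\in \mathbb Z$ and $q\in \mathbb N$ are coprime and satisfy $|\alpha_k-a/q|\le q^{-2}$, and we write
\[
\Delta=q^{-1}+N^{-1}+qN^{-k}\quad \text{and}\quad K=\min\{ 2^{k-1},k(k-1)\}.
\]
The methods of Weyl and Vinogradov together give the bound
\begin{equation}\label{1.2}
\sum_{1\le n\le N}e(\psi(n))\ll N^{1+\varepsilon}\Delta^{1/K}
\end{equation}
(see \cite[Lemma 2.4]{Vau1997} and \cite[Theorem 5]{Bou2017}). For a weakly subconvex $L^p$-set $\mathscr A$, Wooley \cite[Theorems 1.2 and 1.3]{Woo2026} proved that
\begin{equation}\label{1.3}
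\sum_{n\in \mathscr A(N)}e(\psi(n))\ll N^{1+\varepsilon}\Delta^{\omega_p(k)}.
\end{equation}
Here $\omega_p(2)=1/p-1/2$, while for $k\ge 3$ the exponent $\omega_p(k)$ is the larger of
\[
\sigma_p(k)=\frac{\min\{ 1,4/p-2\}}{2^{k-1}}\quad \text{and}\quad
\tau_p(k)=\min\Bigl\{ \frac{1}{k^2-k},\frac{2/p-1}{k^2-k-2}\Bigr\}.
\]
When $k\ge 6$, the bound \eqref{1.3} matches \eqref{1.2} only for $p\le 1+1/(k^2-k-1)$. Our argument gives a range of $p$ that does not depend on the degree.

\begin{theorem}\label{theorem1.2}
Let $k\ge 3$ and $1\le p\le 4/3$, and let $\mathscr A$ be a weakly subconvex $L^p$-set. Then, for every $\varepsilon>0$ and all large $N$,
\[
\sum_{n\in \mathscr A(N)}e(\psi(n))\ll N^{1+\varepsilon}\Delta^{1/K}.
\]
\end{theorem}

This is a special case of the next result, for which we put
\[
\kappa_p(2)=\frac{1}{p}-\frac{1}{2}\quad \text{and}\quad \kappa_p(k)=\frac{\min\{ 1,4/p-2\}}{K}\quad (k\ge 3).
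\]

\begin{theorem}\label{theorem1.3}
Let $k\ge 2$ and $1\le p<2$, and let $\mathscr A$ be a weakly subconvex $L^p$-set. Then, for every $\varepsilon>0$ and all large $N$,
\[
\sum_{n\in \mathscr A(N)}e(\psi(n))\ll N^{1+\varepsilon}\Delta^{\kappa_p(k)}.
\]
\end{theorem}

Theorem \ref{theorem1.3} contains \eqref{1.3} in full. Both bounds are trivial when $\Delta>1$, so it suffices to check that $\kappa_p(k)\ge \omega_p(k)$. There is equality when $k=2$. When $k\ge 3$, we have $\kappa_p(k)\ge \sigma_p(k)$ because $K\le 2^{k-1}$, and $\kappa_p(k)\ge \tau_p(k)$ because $K\le k^2-k<2(k^2-k-2)$. The new exponent is strictly larger whenever $k\ge 6$ and $p>1+1/(k^2-k-1)$. For the cubefree numbers in degree $10$, for instance, it is $1/90$ in place of $1/176$.

The proof of \eqref{1.3} in \cite[\S\S4 and 5]{Woo2026} uses two moments of a Weyl sum with respect to its linear coefficient, of orders $4$ and $k(k-1)$. Each has its own interpolation argument and its own threshold for $p$. Most of the work lies in the higher moment, which is treated by averaging over shifted ranges of summation, inserting $k-3$ auxiliary frequencies, and counting solutions of an inhomogeneous Vinogradov system. We dispense with this moment. In \S2 we bound the restricted sum in terms of the average size of
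\[
\sum_{1\le x\le 2N}e(\psi(x-y)-\psi(x-z))\quad (1\le y,z\le N),
\]
and thereafter no estimate involves $\mathscr A$ or $p$. These sums have a fixed range and degree at most $k-1$. Weyl's differencing inequality applies to them directly, as we see in \S3, and in \S4 one application of Cauchy's inequality brings in Vinogradov's mean value theorem. Differencing costs a square root, but each of the two leading coefficients then saves a factor $\Delta$, and this repays the cost exactly.

Several ingredients come from earlier work. The removal of $\mathscr A$ by orthogonality and H\"older's inequality is Wooley's \cite{Woo2026}, with an antecedent for $L^1$-means in \cite[\S6]{BGPVW1998}. In particular, our route to the exponent $\sigma_p(k)$ is a rearrangement of his. Averaging over shifts before applying Cauchy's inequality is van der Corput's device. The argument of \S4 is a form of Vinogradov's bilinear method. The idea of drawing savings from several coefficients at once occurs in work of Korobov and of Bombieri \cite[Theorem 8]{Bom1990}. The closest precedent known to us is that of Boklan and Wooley \cite[\S2]{BW2012}, who combine savings from two coefficients with a count for a quadratic system to bound an individual Weyl sum. What we add is the application of this idea to the differenced sums above, which makes the higher moment unnecessary.

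We quote three standard estimates, stated in \eqref{3.1}, \eqref{3.2} and \eqref{4.1}, together with the divisor bound. No result of \cite{Woo2026} is used, nor is \eqref{1.2}. Statements involving $\varepsilon$ are asserted for every $\varepsilon>0$, and its value may change from line to line. Implicit constants depend at most on $\varepsilon$, $k$, $p$ and $\mathscr A$. On replacing $N$ by $\lfloor N\rfloor$, we may suppose that $N$ is a large integer. We write $\|f\|_s$ for the norm of $f$ in $L^s[0,1]$, and $\|\theta\|$, without a subscript, for the distance from $\theta$ to the nearest integer. When $\|\theta\|=0$, we interpret $\min\{Y,\|\theta\|^{-1}\}$ as $Y$.

\section{Sums over weakly subconvex $L^p$-sets}
The first step makes no use of polynomials. Let $c:\mathbb Z\rightarrow \mathbb C$ satisfy $|c(n)|\le 1$ for all $n$, and define
\begin{equation}\label{2.1}
D(y,z)=\sum_{1\le x\le 2N}c(x-y)\overline{c(x-z)}\quad \text{and}\quad
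M_s=\biggl( \frac{1}{N^2}\sum_{1\le y,z\le N}\Bigl| \frac{D(y,z)}{N}\Bigr|^s\biggr)^{1/s}.
\end{equation}
By H\"older's inequality, the mean $M_s$ is a non-decreasing function of $s\ge 1$.

\begin{lemma}\label{lemma2.1}
Let $\mathscr A$ be a weakly subconvex $L^p$-set with $1\le p<2$, and put $t=2/p-1$. Then the sum $F=\sum_{n\in \mathscr A(N)}c(n)$ satisfies
\[
F\ll N^{1+\varepsilon}M_1^{t/2}\quad \text{and}\quad F\ll N^{1+\varepsilon}M_2^{\min\{ t,1/2\}}.
\]
\end{lemma}

\begin{proof}
Put
\[
g(\beta)=\sum_{n\in \mathscr A(N)}e(n\beta)\quad \text{and}\quad
B(\beta)=\frac{1}{N}\sum_{1\le x\le 2N}\sum_{1\le y\le N}c(x-y)e((x-y)\beta).
\]
Each integer $n\in [1,N]$ occurs exactly $N$ times as $x-y$, so the coefficient of $e(n\beta)$ in $B(\beta)$ is $c(n)$ for such $n$. Hence
\begin{equation}\label{2.2}
F=\int_0^1B(\beta)\overline{g(\beta)}\d\beta .
\end{equation}
We have $\|g\|_p\ll N^{1-1/p+\varepsilon}$ by \eqref{1.1}. Also $\|B\|_2^2\le 3N$, since $B$ has at most $3N$ non-zero Fourier coefficients, none exceeding $1$ in modulus. Cauchy's inequality in the variable $x$ gives
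\[
|B(\beta)|^2\le \frac{2}{N}\sum_{1\le y,z\le N}D(y,z)e((z-y)\beta).
\]
Thus $\|B\|_\infty^2\le 2N^2M_1$. By Parseval's identity and Cauchy's inequality, moreover,
\[
\|B\|_4^4\le \frac{4}{N^2}\sum_{|h|<N}\biggl| \sum_{\substack{1\le y,z\le N\\ z-y=h}}D(y,z)\biggr|^2
\le \frac{4}{N}\sum_{1\le y,z\le N}|D(y,z)|^2=4N^3M_2^2.
\]

We now apply H\"older's inequality to \eqref{2.2}. Since $1/p=(1+t)/2$, we obtain
\[
|F|\le \|g\|_p\|B\|_2^{1-t}\|B\|_\infty^t\ll N^{1+\varepsilon}M_1^{t/2},
\]
and when $t\le 1/2$ we obtain in the same way
\[
|F|\le \|g\|_p\|B\|_2^{1-2t}\|B\|_4^{2t}\ll N^{1+\varepsilon}M_2^t.
\]
If $t>1/2$, then $p<4/3$, so $\mathscr A$ is also a weakly subconvex $L^{4/3}$-set. The last bound then holds with $1/2$ in place of $t$.
\end{proof}

\section{Differenced Weyl sums, I}
From now on we take $c(n)=e(\psi(n))$ in \eqref{2.1}. Our aim is to show that $M_s^s\ll N^\varepsilon \Delta$, both for $s=2^{k-2}$ and for $s=\frac{1}{2}k(k-1)$. Since $M_s\le 2$, we may suppose in this section and the next that $\Delta\le 1$, and hence that $q\le N^k$.

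The rational approximation to $\alpha_k$ enters only through the standard estimate
\begin{equation}\label{3.1}
\sum_{|m|\le X}\min\{ Y,\|m\alpha_k+\gamma\|^{-1}\}\ll (X/q+1)(Y+q\log (2q)),
\end{equation}
which holds uniformly for $X,Y\ge 1$ and $\gamma\in \mathbb R$ (see \cite[Lemma 3.2]{Bak1986}). We use it in the following form.

\begin{lemma}\label{lemma3.1}
Let $j$ and $b$ be integers with $1\le j\le k-1$ and $1\le b\le k!$. Then, uniformly in $\gamma\in \mathbb R$,
\[
\sum_{|h_1|,\ldots ,|h_j|\le 2N}\min\{ N^{k-j},\|b\alpha_kh_1\cdots h_j+\gamma\|^{-1}\}\ll N^{k+\varepsilon}\Delta .
\]
\end{lemma}

\begin{proof}
The terms with $h_1\cdots h_j=0$ contribute $O(N^{k-1})$, which is acceptable. By the divisor bound, each non-zero integer $m$ arises $O(N^\varepsilon)$ times as $bh_1\cdots h_j$. It therefore follows from \eqref{3.1} that the other terms contribute
\[
\ll N^\varepsilon (N^j/q+1)(N^{k-j}+q)=N^{k+\varepsilon}(q^{-1}+N^{-j}+N^{j-k}+qN^{-k})\ll N^{k+\varepsilon}\Delta .\qedhere
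\]
\end{proof}

We next recall Weyl's differencing inequality (see \cite[Proposition 8.2]{IK2004}). If $d\ge 1$, $X\in \mathbb N$, and $\varphi$ is a real polynomial of degree at most $d$ in which $x^d$ has coefficient $\lambda$, then
\begin{equation}\label{3.2}
\Bigl| \sum_{1\le x\le X}e(\varphi(x))\Bigr|^{2^{d-1}}\ll_d X^{2^{d-1}-d}
\sum_{|h_1|,\ldots ,|h_{d-1}|<X}\min\{ X,\|d!\lambda h_1\cdots h_{d-1}\|^{-1}\}.
\end{equation}
When $d=1$, the right hand side is to be read as $\min\{X,\|\lambda\|^{-1}\}$.

\begin{lemma}\label{lemma3.2}
When $k\ge 2$ and $s=2^{k-2}$, one has $M_s^s\ll N^\varepsilon \Delta$.
\end{lemma}

\begin{proof}
We apply \eqref{3.2} to $\varphi(x)=\psi(x-y)-\psi(x-z)$, taking $X=2N$, $d=k-1$ and $\lambda=k\alpha_k(z-y)$. Each value of $h_{k-1}=z-y$ arises from at most $N$ pairs $(y,z)$, and so
\[
\sum_{1\le y,z\le N}|D(y,z)|^s\ll N^{s-k+2}\sum_{|h_1|,\ldots ,|h_{k-1}|\le 2N}
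\min\{ N,\|k!\alpha_kh_1\cdots h_{k-1}\|^{-1}\}.
\]
The right hand side is $O(N^{s+2+\varepsilon}\Delta)$, by Lemma \ref{lemma3.1} with $j=k-1$.
\end{proof}

\section{Differenced Weyl sums, II}
We now estimate the same sums by Vinogradov's method. Let $k\ge 3$, and put $r=\frac{1}{2}k(k-1)$. For $\bfm\in \mathbb Z^{k-1}$, let $\nu(\bfm)$ be the number of integral solutions of
\[
x_1^j+\ldots +x_r^j=m_j\quad (1\le j\le k-1)
\]
with $1\le x_i\le 2N$. Then $\nu$ is supported in the box $\mathscr M$ defined by $1\le m_j\le r(2N)^j$ $(1\le j\le k-1)$. Vinogradov's mean value theorem in degree $k-1$, at the critical exponent, is the estimate
\begin{equation}\label{4.1}
\sum_{\bfm\in \mathscr M}\nu(\bfm)^2\ll N^{r+\varepsilon}
\end{equation}
(see \cite{BDG2016, Woo2016, Woo2019}).

\begin{lemma}\label{lemma4.1}
When $k\ge 3$ and $r=\frac{1}{2}k(k-1)$, one has $M_r^r\ll N^\varepsilon \Delta$.
\end{lemma}

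\begin{proof}
Let $\theta_j(y)$ be the coefficient of $x^j$ in $\psi(x-y)$, and put $\bftet=(\theta_1,\ldots ,\theta_{k-1})$. On multiplying out $D(y,z)^r$, we find that there are complex numbers $\eta(y,z)$ of modulus $1$ with
\[
|D(y,z)|^r=\eta(y,z)\sum_{\bfm\in \mathscr M}\nu(\bfm)e\bigl( \bfm\cdot (\bftet(y)-\bftet(z))\bigr) .
\]
We sum over $y$ and $z$, and apply Cauchy's inequality in $\bfm$ together with \eqref{4.1}. Expanding the square and summing the resulting geometric progressions, we obtain
\begin{align}
\bigl( N^{r+2}M_r^r\bigr)^2&\ll N^{r+\varepsilon}\sum_{\bfm\in \mathscr M}
\biggl| \sum_{1\le y,z\le N}\eta(y,z)e\bigl( \bfm\cdot (\bftet(y)-\bftet(z))\bigr) \biggr|^2\notag \\
&\ll N^{r+\varepsilon}\sum_{1\le y_1,\ldots ,y_4\le N}\ \prod_{j=1}^{k-1}\min\{ N^j,\|\Theta_j\|^{-1}\},\label{4.2}
\end{align}
where $\Theta_j=\theta_j(y_1)+\theta_j(y_2)-\theta_j(y_3)-\theta_j(y_4)$.

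The factors with $j\le k-3$ have product at most $N^{r-2k+3}$. To treat the remaining two, we note that
\[
\theta_{k-1}(y)=\alpha_{k-1}-k\alpha_ky\quad \text{and}\quad
\theta_{k-2}(y)=\alpha_{k-2}-(k-1)\alpha_{k-1}y+r\alpha_ky^2.
\]
Put $u=y_1+y_2-y_3-y_4$, $h_1=y_2-y_3$ and $h_2=y_2-y_4$. These integers are at most $2N$ in modulus. Together with $y_1$ they determine the quadruple, since $y_2=y_1+h_1+h_2-u$. The identity
\[
y_1^2+y_2^2-y_3^2-y_4^2=2h_1h_2+2uy_1-u^2
\]
now shows that
\[
\Theta_{k-1}=-k\alpha_ku\quad \text{and}\quad \Theta_{k-2}=2r\alpha_kh_1h_2+\gamma(u,y_1),
\]
where $\gamma(u,y_1)$ does not depend on $h_1$ or $h_2$. We apply Lemma \ref{lemma3.1} with $j=2$ to the sum over $h_1$ and $h_2$, and then with $j=1$ to the sum over $u$. As there are $N$ choices for $y_1$, we deduce from \eqref{4.2} that
\[
\bigl( N^{r+2}M_r^r\bigr)^2\ll N^{r+\varepsilon}\cdot N^{r-2k+3}\cdot N\cdot (N^{k+\varepsilon}\Delta)^2
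=N^{2r+4+3\varepsilon}\Delta^2.
\]
The lemma follows on taking square roots.
\end{proof}

\begin{proof}[The proof of Theorems \ref{theorem1.2} and \ref{theorem1.3}]
When $k=2$, Lemma \ref{lemma3.2} gives $M_1\ll N^\varepsilon \Delta$. The first bound of Lemma \ref{lemma2.1} then supplies the exponent $t/2=\kappa_p(2)$. When $k\ge 3$, we have $K/2\ge 2$, and so Lemmata \ref{lemma3.2} and \ref{lemma4.1} give
\[
M_2\le M_{K/2}\ll N^\varepsilon \Delta^{2/K}.
\]
The second bound of Lemma \ref{lemma2.1} then supplies the exponent $\min\{2t,1\}/K=\kappa_p(k)$. This proves Theorem \ref{theorem1.3}, and Theorem \ref{theorem1.2} is the case in which $k\ge 3$ and $p\le 4/3$.
\end{proof}

\end{document}
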